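\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the rate of convergence\\ in non-central limit theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anh, Leonenko, Olenko and Vaskovych estimated the Kolmogorov distance between
integral functionals of long-range dependent Gaussian fields and their
Hermite-type limits. This paper gives a short proof of their theorem, with a
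larger exponent in the power-law case. A single pointwise inequality, valid at
all frequencies, replaces the recursive truncation of the spectral integrals.
An elementary argument also shows that Hermite-type distributions of every rank,
in every dimension, have bounded smooth densities. It replaces the case analysis
of L\'evy concentration functions.
\end{abstract}

\noindent\emph{MSC:} Primary 60G60; secondary 60F05, 60G12.\\
\emph{Keywords:} rate of convergence, non-central limit theorem, random field,
Hermite-type distribution, van der Corput's lemma.

\section{Introduction}

The subject of this paper is the integral of a non-linear function of a Gaussian
random field over a growing subset of $\R^d$. Dobrushin and Major \cite{DM} and
Taqqu \cite{Taq} showed that, under long-range dependence, functionals of this
kind converge after normalization to multiple Wiener--It\^o integrals. The order
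$\kappa$ of the limit is the Hermite rank of the function.

Rates of convergence for $\kappa=2$ were found in \cite{LA} for processes and in
\cite{ALO} for fields. Hermite variations of fractional Brownian motion were
treated in \cite{BN}. The result for fields and all ranks is Theorem~5 of Anh,
Leonenko, Olenko and Vaskovych \cite{ALOV}, and a version for hypersurfaces is
given in \cite{OV}. The proof in \cite{ALOV} has two parts.

The first part estimates the mean-square distance between the functional and its
limit. High frequencies are removed by a recursion that involves $\kappa$
cut-offs. The last step needs a theorem on the spherical average decay of Fourier
transforms, and a separate lemma optimizes the cut-offs. We show that no cut-off
is needed. A power bound of the kind used in \cite{ALOV} at low frequencies holds
at all frequencies, and it can be integrated over the whole space.

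The second part bounds the L\'evy concentration function of the limit by
$C\varepsilon^a$. In \cite{ALOV} the value $a=1$ is obtained for $\kappa=2$, or
under an additional negative moment condition on the Malliavin derivative.
Otherwise the Carbery--Wright inequality gives $a=1/\kappa$. For Hermite
processes, which correspond to $d=1$, negative moments of all orders were
recently established in \cite{LNNT} for $\kappa=2$, and by Moldavskaya in
\cite{Mol3} for $\kappa=3$ and in \cite{Mol} for all $\kappa$. The last proof is
an induction on $\kappa$ with uniform Malliavin estimates. As explained in
\cite{Mol}, it has a predecessor in Bogachev's theorem \cite{Bog} on smooth
densities of integral polynomials of random fields.

We obtain $a=1$ for all $d$ and $\kappa$ directly. We split off from the field
finitely many bumps with disjoint supports and independent Gaussian amplitudes.
Given the rest of the field, the functional is a sum of independent polynomials
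in one variable, and their leading coefficients are not random. Van der Corput's
lemma then bounds the characteristic function. Conditioning on all but finitely
many Gaussian directions is a classical device, see \cite{DLS}. The point here is
to choose the directions so that no mixed terms appear.

The outer scheme of our proof is that of \cite{ALO,ALOV}: separate the leading
Hermite term, couple it with the limit through the spectral representation, and
apply Chebyshev's inequality. No result of those papers is assumed. The textbook
facts that we use are stated in Section~\ref{sec2}.

Section~\ref{sec3} contains the assumptions and two lemmas. Section~\ref{sec4}
treats the concentration function. The rate of convergence is proved, and
compared with that of \cite{ALOV}, in Section~\ref{sec5}. Section~\ref{sec6}
concludes.

\section{Notations}\label{sec2}

We write $|\Delta|$ for the Lebesgue measure of a set and $\|\cdot\|$ for the
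Euclidean norm. The letter $C$ stands for finite constants that do not depend on
$r$ and may change from line to line. Throughout, $\Delta\subset\R^d$ is a
bounded measurable set with non-empty interior, and
\[
\Delta(r):=r\Delta,\qquad K_\Delta(u):=\int_\Delta e^{i(u,x)}\dd x .
\]
All random fields are real, centred, measurable and mean-square continuous.

Let $\phi$ be the standard normal density and $H_j$ the monic Hermite
polynomials. Each $G\in L_2(\R,\phi(w)\dd w)$ has an expansion
$G=\sum_{j\ge0}C_jH_j/j!$ with $\sum_jC_j^2/j!<\infty$. If $Z,Z'$ are jointly
Gaussian standard normal variables, then
\begin{equation}\label{orth}
\E H_j(Z)H_k(Z')=\delta_j^k\,k!\,(\E ZZ')^k .
\end{equation}

\begin{definition}
The Hermite rank of $G$ is the least $\kappa$ with $C_\kappa\neq0$. We always
suppose that $\kappa\ge1$.
\end{definition}

Let $W$ be the complex Gaussian white noise on $\R^d$. For an even function
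$p\ge0$ put
\[
F_p(\lambda_1,\dots,\lambda_\kappa):=K_\Delta(\lambda_1+\dots+\lambda_\kappa)
\prod_{j=1}^\kappa\sqrt{p(\lambda_j)},\qquad
X[p]:=\int_{\R^{d\kappa}}'F_p\;W(\mathrm d\lambda_1)\cdots W(\mathrm d\lambda_\kappa).
\]
The multiple Wiener--It\^o integral $X[p]$ is defined when
$F_p\in L_2(\R^{d\kappa})$, and it satisfies the isometry
\begin{equation}\label{iso}
\E\,(X[p]-X[q])^2=\kappa!\,\|F_p-F_q\|_{L_2}^2 .
\end{equation}
If $\sigma^2:=\int p\in(0,\infty)$, then
$\xi(x):=\int e^{i(\lambda,x)}\sqrt{p(\lambda)}\,W(\mathrm d\lambda)$ is a
homogeneous Gaussian field with spectral density $p$ and variance $\sigma^2$.
It\^o's formula, integrated over $\Delta$, reads
\begin{equation}\label{ito}
X[p]=\int_\Delta\sigma^\kappa H_\kappa\bigl(\xi(x)/\sigma\bigr)\dd x .
\end{equation}
For (\ref{orth})--(\ref{ito}) see \cite{Maj,PT}.

\begin{definition}
A measurable function $V:(0,\infty)\to(0,\infty)$ belongs to $R_\tau$ if
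$V(tr)/V(r)\to t^\tau$ as $r\to\infty$, for each $t>0$. The functions in $R_0$
are called slowly varying.
\end{definition}

Let $V\in R_\tau$, $\tau\le0$, and $\delta>0$. By Proposition~1.3.6 and Potter's
Theorem~1.5.6 in \cite{BGT},
\begin{gather}
r^{|\tau|+\delta}V(r)\to\infty,\qquad r^{|\tau|-\delta}V(r)\to0,
\qquad r\to\infty,\label{pow}\\
V(u)\le2V(r)\,(r/u)^{|\tau|+\delta},\qquad r\ge u\ge r_0(V,\delta).\label{pot}
\end{gather}

Finally, let $U$ be a real polynomial of degree $\kappa\ge1$ with leading
coefficient $b$. Van der Corput's lemma \cite[Chapter~VIII, Proposition~2]{St}
gives $\bigl|\int_0^te^{iU(w)}\dd w\bigr|\le A_\kappa|b|^{-1/\kappa}$ for all
$t\in\R$, where $A_\kappa$ depends only on $\kappa$. Since $\int|\phi'|<1$,
integration by parts yields
\begin{equation}\label{vdc}
\Bigl|\int_\R e^{iU(t)}\phi(t)\dd t\Bigr|\le A_\kappa|b|^{-1/\kappa},
\end{equation}
whatever the other coefficients of $U$ are.

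\section{Assumptions and auxiliary results}\label{sec3}

Fix $\alpha\in(0,d/\kappa)$. We work under the two assumptions of \cite{ALOV}.

\begin{assumption}\label{a1}
The field $\eta(x)$, $x\in\R^d$, is Gaussian, homogeneous and isotropic. Its
covariance function satisfies $B(0)=1$ and $B(x)=\|x\|^{-\alpha}L_0(\|x\|)$,
where $L_0$ is slowly varying.
\end{assumption}

\begin{assumption}\label{a2}
The spectral density of $\eta$ exists and equals
\[
f(\|\lambda\|)=c_2(d,\alpha)\|\lambda\|^{\alpha-d}L(1/\|\lambda\|),\qquad
c_2(d,\alpha):=\frac{\Gamma((d-\alpha)/2)}{2^\alpha\pi^{d/2}\Gamma(\alpha/2)}.
\]
Here $L$ is slowly varying and locally bounded, that is, bounded on bounded
intervals. There are $\tau\le0$ and $g\in R_\tau$, tending to zero at infinity,
such that for all large $r$
\begin{equation}\label{gr}
\Bigl|1-\frac{L(tr)}{L(r)}\Bigr|\le Cg(r)h_\tau(t),\quad t\ge1,
\qquad\text{where } h_\tau(t):=\int_1^tv^{\tau-1}\dd v .
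\end{equation}
\end{assumption}

\begin{rem}
The arXiv version of \cite{ALOV} uses one letter for $L_0$ and $L$. They cannot
coincide near zero, since $f$ would then behave like a multiple of
$\|\lambda\|^{-d}$ at infinity and would not be integrable. We distinguish them,
as in \cite{OV}, and use no relation between them.
\end{rem}

Put $p_\infty(\lambda):=c_2(d,\alpha)\|\lambda\|^{\alpha-d}$. The functional under
study and its Hermite-type limit are
\[
K_r:=\int_{\Delta(r)}G(\eta(x))\dd x,\qquad X_\kappa(\Delta):=X[p_\infty].
\]
The limit is well defined by the next lemma, which is due to Leonenko and Olenko
\cite{LO}. We include its proof.

\begin{lemma}\label{l1}
Let $t_1,\dots,t_\kappa>0$ and $t:=t_1+\dots+t_\kappa<d$. Then
\[
J(t_1,\dots,t_\kappa):=\int_{\R^{d\kappa}}|K_\Delta(\lambda_1+\dots+\lambda_\kappa)|^2
\prod_{j=1}^\kappa\|\lambda_j\|^{t_j-d}\dd\lambda_j<\infty .
\]
\end{lemma}

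\begin{proof}
If $s,s'>0$ and $s+s'<d$, the convolution of $\|\cdot\|^{s-d}$ and
$\|\cdot\|^{s'-d}$ is finite away from the origin, radial, and homogeneous of
degree $s+s'-d$. It is therefore a multiple of $\|\cdot\|^{s+s'-d}$. Hence
$J=C\int_{\R^d}|K_\Delta(u)|^2\|u\|^{t-d}\dd u$. This integral converges at the
origin because $|K_\Delta|\le|\Delta|$, and at infinity because
$K_\Delta\in L_2(\R^d)$.
\end{proof}

The second lemma makes truncation unnecessary. Bounds of this form are derived in
\cite{ALOV} for $s\le r^\gamma$, $\gamma<1$, by the argument of the first two
cases below. We need the observation that they hold for every $s$.

\begin{lemma}\label{l2}
Let $L$ be as in Assumption~{\rm\ref{a2}}, $M:=L^{\kappa/2}$ and $\delta>0$. Then
for all large $r$ and all $s>0$
\[
\Bigl|\frac{M(r/s)}{M(r)}-1\Bigr|\le Cg(r)\max\bigl(s^{-\delta},s^{|\tau|+\delta}\bigr),
\]
where $C$ does not depend on $s$.
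\end{lemma}

\begin{proof}
For $y>0$ we have
$|y^{\kappa/2}-1|\le|y^\kappa-1|\le\kappa|y-1|(1+|y-1|)^{\kappa-1}$. Take
$y=L(tu)/L(u)$ and use (\ref{gr}), $h_\tau(t)\le\ln t$ and $g(u)\to0$. For a
sufficiently large $r_0$ we get
\begin{equation}\label{inc}
|M(tu)-M(u)|\le Cg(u)M(u)\,t^{\delta/2},\qquad u\ge r_0,\ t\ge1 .
\end{equation}
Enlarge $r_0$ so that (\ref{pot}) holds for $V=gM\in R_\tau$ with $\delta/2$ in
place of $\delta$, and let $r\ge r_0$.

If $s\le1$, apply (\ref{inc}) with $u=r$ and $t=1/s$.

If $1<s\le r/r_0$, apply (\ref{inc}) with $u=r/s$ and $t=s$, and then
(\ref{pot}). This gives $|M(r)-M(r/s)|\le Cg(r)M(r)s^{|\tau|+\delta}$.

If $s>r/r_0$, then $M(r/s)\le C$ by local boundedness. By (\ref{pow}) for $g$ and
for $gM$, when $r$ is large,
\[
\Bigl|\frac{M(r/s)}{M(r)}-1\Bigr|\le1+\frac{C}{M(r)}
\le g(r)\,r^{|\tau|+\delta}\le g(r)\,(r_0s)^{|\tau|+\delta}.\qedhere
\]
\end{proof}

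\section{L\'evy concentration functions for $X_\kappa(\Delta)$}\label{sec4}

\begin{definition}
For a random variable $X$ and $\varepsilon>0$, the L\'evy concentration function
is $Q(X,\varepsilon):=\sup_{z\in\R}\Prob(z<X\le z+\varepsilon)$.
\end{definition}

\begin{theorem}\label{t1}
Let $\kappa\in\mathbb N$ and $0<\alpha<d/\kappa$. For each $N\in\mathbb N$ there
is a constant $C$ such that
\begin{equation}\label{cf}
\bigl|\E e^{isX_\kappa(\Delta)}\bigr|\le C|s|^{-N/\kappa},\qquad s\ne0 .
\end{equation}
Consequently, $X_\kappa(\Delta)$ has a bounded infinitely differentiable density,
and $Q(X_\kappa(\Delta),\varepsilon)\le C\varepsilon$ for all $\varepsilon>0$.
\end{theorem}

\begin{proof}
The last sentence follows from (\ref{cf}) by Fourier inversion. The functions
$q_n(\lambda):=p_\infty(\lambda)(1+\|\lambda\|/n)^{-d}$ are integrable and
increase to $p_\infty$. By (\ref{iso}), Lemma~\ref{l1} and dominated convergence,
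$X[q_n]\to X_\kappa(\Delta)$ in mean square. It is thus enough to prove
(\ref{cf}) for $X[q_n]$ with a constant independent of $n$. By (\ref{ito}),
\[
X[q_n]=\int_\Delta U(\xi(x))\dd x,
\]
where $\xi$ is a Gaussian field with spectral density $q_n$ and $U$ is a monic
polynomial of degree $\kappa$, which depends on $n$.

Choose non-negative, non-zero functions $\psi_1,\dots,\psi_N\in C_c^\infty(\R^d)$
with disjoint supports contained in $\Delta$, and write
$\psi_j(x)=\int e^{i(\lambda,x)}\hat\psi_j(\lambda)\dd\lambda$. The functions
$\hat\psi_j$ decrease rapidly and $1/q_1$ is bounded by a polynomial. After
multiplying the $\psi_j$ by a small positive constant, we may suppose that
\[
\sum_{j=1}^N\int\frac{|\hat\psi_j|^2}{q_n}\le
\sum_{j=1}^N\int\frac{|\hat\psi_j|^2}{q_1}\le1\qquad\text{for all }n .
\]
For finitely many $a_k\in\R$ and $x_k\in\R^d$ put
$T(\lambda):=\sum_ka_ke^{i(\lambda,x_k)}$. The Cauchy--Schwarz inequality gives
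\[
\sum_{j=1}^N\Bigl(\sum_ka_k\psi_j(x_k)\Bigr)^2
=\sum_{j=1}^N\Bigl|\int T\hat\psi_j\Bigr|^2
\le\int|T|^2q_n=\E\Bigl(\sum_ka_k\xi(x_k)\Bigr)^2 .
\]
So the continuous kernel $\E\xi(x)\xi(y)-\sum_j\psi_j(x)\psi_j(y)$ is
non-negative definite, and it is the covariance of a Gaussian field $\zeta$. Let
$Z_1,\dots,Z_N$ be standard normal variables, independent of each other and of
$\zeta$. Then $\zeta+\sum_jZ_j\psi_j$ has the same law as $\xi$.

At each point $x$ at most one $\psi_j(x)$ is non-zero. Therefore
\[
X[q_n]\stackrel{\mathcal D}{=}
\int_\Delta U\Bigl(\zeta(x)+\sum_{j=1}^NZ_j\psi_j(x)\Bigr)\dd x
=\int_\Delta U(\zeta(x))\dd x+\sum_{j=1}^NU_j(Z_j),
\]
where
\[
U_j(t):=\int_\Delta\bigl[U(\zeta(x)+t\psi_j(x))-U(\zeta(x))\bigr]\dd x .
\]
Almost surely $\int_\Delta|\zeta|^\kappa<\infty$, so $U_j$ is a polynomial of
degree $\kappa$ determined by $\zeta$. Its leading coefficient
$b_j:=\int\psi_j^\kappa>0$ depends neither on $\zeta$ nor on $n$. Conditioning on
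$\zeta$ and applying (\ref{vdc}) to each $sU_j$, we obtain
\[
\bigl|\E e^{isX[q_n]}\bigr|
\le\E\prod_{j=1}^N\Bigl|\int_\R e^{isU_j(t)}\phi(t)\dd t\Bigr|
\le\prod_{j=1}^NA_\kappa|sb_j|^{-1/\kappa}=C|s|^{-N/\kappa}.\qedhere
\]
\end{proof}

\section{Rate of convergence}\label{sec5}

We now estimate the Kolmogorov distance
$\rho(Y,X):=\sup_{z\in\R}|\Prob(Y\le z)-\Prob(X\le z)|$ between
$X_\kappa(\Delta)$ and the normalized functional
\[
Y_r:=\frac{\kappa!\,K_r}{C_\kappa\,r^{d-\kappa\alpha/2}L^{\kappa/2}(r)} .
\]

\begin{theorem}\label{t2}
Suppose that $G$ has Hermite rank $\kappa\in\mathbb N$ and that
Assumptions~{\rm\ref{a1}} and~{\rm\ref{a2}} hold with $0<\alpha<d/\kappa$.

If $-\frac{d-\kappa\alpha}{2}<\tau<0$, then for every
$\varkappa<\frac13\min(\alpha,-2\tau)$
\[
\rho(Y_r,X_\kappa(\Delta))=o(r^{-\varkappa}),\qquad r\to\infty .
\]

If $\tau=0$, then
\[
\rho(Y_r,X_\kappa(\Delta))=O\bigl(g^{2/3}(r)\bigr),\qquad r\to\infty .
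\]
\end{theorem}

\begin{rem}
Theorem~\ref{t2} contains Theorem~5 of \cite{ALOV}. For $\tau<0$ the exponents
allowed there are
\[
\varkappa<\frac a{2+a}\min\Bigl(\frac{\alpha(d-\kappa\alpha)}{d-(\kappa-1)\alpha},\ -2\tau,\
\Bigl(\sum_{j=2}^\kappa\frac1{d-j\alpha}+\frac1{d+1-\kappa\alpha}\Bigr)^{-1}\Bigr),
\]
with $a=1$ or $a=1/\kappa$. Here $a/(2+a)\le1/3$, and the first entry of the
minimum is less than $\alpha$.

For $\tau=0$ the conclusion is printed in \cite{ALOV} as an equality with
$g^{2/3}(r)$, and the proof shows that an upper bound is meant. The last step of
that proof takes $a=1$. With $a=1/\kappa$ it would give $g^{2/(2\kappa+1)}(r)$.
Theorem~\ref{t1} supplies the value $a=1$ for every rank.
\end{rem}

\begin{proof}[Proof of Theorem~{\rm\ref{t2}}]
Put $\sigma_r^2:=r^\alpha/L(r)$. The field $x\mapsto\sigma_r\eta(rx)$ has
variance $\sigma_r^2$ and spectral density
\[
p_r(\lambda):=\sigma_r^2\,r^{-d}f(\|\lambda\|/r)
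=p_\infty(\lambda)\frac{L(r/\|\lambda\|)}{L(r)} .
\]
The distance $\rho$ depends only on the two laws. For each $r$ we may therefore
build this field and $X_\kappa(\Delta)$ from the same noise $W$. A change of
variables and (\ref{ito}) give
\[
Y_r=\frac{\kappa!\,\sigma_r^\kappa}{C_\kappa}\int_\Delta G(\eta(rx))\dd x=X[p_r]+S_r,
\qquad
S_r:=\frac{\kappa!\,\sigma_r^\kappa}{C_\kappa}\sum_{j>\kappa}\frac{C_j}{j!}
\int_\Delta H_j(\eta(rx))\dd x .
\]

First consider $S_r$. Let $0<\mu<\min(\alpha,d-\kappa\alpha)$, and choose $\nu$
with $\kappa\alpha+\mu<\nu<\min((\kappa+1)\alpha,d)$. Assumption~\ref{a1},
(\ref{pow}) and $|B|\le1$ imply that $|B(x)|^{\kappa+1}\le C\|x\|^{-\nu}$ for all
$x\ne0$. By (\ref{orth}), for large $r$,
\begin{equation}\label{tail}
\E S_r^2\le C\sigma_r^{2\kappa}\int_\Delta\int_\Delta|B(r(x-y))|^{\kappa+1}\dd x\dd y
\le\frac{Cr^{\kappa\alpha-\nu}}{L^\kappa(r)}
\int_\Delta\int_\Delta\frac{\mathrm dx\dd y}{\|x-y\|^{\nu}}\le Cr^{-\mu}.
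\end{equation}

Next consider $X[p_r]$. We have $F_{p_r}=m_rF_{p_\infty}$, where $m_r$ is the
geometric mean of the $\kappa$ numbers $M(r/\|\lambda_j\|)/M(r)$. It lies between
the least and the greatest of them, so Lemma~\ref{l2} yields
\[
(m_r-1)^2\le Cg^2(r)\sum_{j=1}^\kappa
\bigl(\|\lambda_j\|^{-2\delta}+\|\lambda_j\|^{2|\tau|+2\delta}\bigr).
\]
In both cases of the theorem $\kappa\alpha+2|\tau|<d$. Take $\delta>0$ with
$2\delta<\min(\alpha,d-\kappa\alpha-2|\tau|)$. By (\ref{iso}), symmetry and
Lemma~\ref{l1},
\begin{align}
\E\,(X[p_r]-X_\kappa(\Delta))^2
&\le Cg^2(r)\bigl[J(\alpha-2\delta,\alpha,\dots,\alpha)
+J(\alpha+2|\tau|+2\delta,\alpha,\dots,\alpha)\bigr]\notag\\
&\le Cg^2(r).\label{lead}
\end{align}

Write $X:=X_\kappa(\Delta)$. On the event $\{|Y_r-X|\le\varepsilon\}$, the
inequality $X\le z-\varepsilon$ implies $Y_r\le z$, which in turn implies
$X\le z+\varepsilon$. Hence Theorem~\ref{t1}, Chebyshev's inequality,
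(\ref{tail}) and (\ref{lead}) give
\[
\rho(Y_r,X)\le Q(X,\varepsilon)+\Prob(|Y_r-X|>\varepsilon)
\le C\varepsilon+C\varepsilon^{-2}\bigl(g^2(r)+r^{-\mu}\bigr).
\]
With $\varepsilon^3=g^2(r)+r^{-\mu}$ this becomes
\begin{equation}\label{fin}
\rho(Y_r,X_\kappa(\Delta))\le C\bigl(g^2(r)+r^{-\mu}\bigr)^{1/3}.
\end{equation}

If $\tau<0$, then $3\varkappa<\min(\alpha,-2\tau)\le\min(\alpha,d-\kappa\alpha)$.
So we can take $\mu>3\varkappa$, and $g^2(r)=o(r^{-3\varkappa})$ by (\ref{pow}).
If $\tau=0$, then $r^{-\mu}=o(g^2(r))$, again by (\ref{pow}). In both cases the
assertion follows from (\ref{fin}).
\end{proof}

\begin{rem}
The formula $B(x)=\|x\|^{-\alpha}L_0(\|x\|)$ was used only in (\ref{tail}), and it
can be dropped from the hypotheses. Indeed, $q:=(\kappa+1)d/\nu$ exceeds both
$\kappa+1$ and $d/\alpha$, so the conjugate exponent satisfies
$1<q'<\min(2,d/(d-\alpha))$. By Assumption~\ref{a2}, $f^{q'}$ is integrable on the
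unit ball, and outside the ball $f$ is bounded and integrable. Thus
$f\in L_{q'}(\R^d)$, and $B\in L_q(\R^d)$ by the Hausdorff--Young inequality.
H\"older's inequality bounds the first double integral in (\ref{tail}) by
$C\|B(r\,\cdot)\|_{L_q}^{\kappa+1}=Cr^{-\nu}$, as before.
\end{rem}

\section{Conclusion}\label{sec6}

The rate of convergence of \cite{ALOV} has been derived from a pointwise bound
for slowly varying functions and a decomposition of the field into disjoint bumps
and an independent remainder. The ranges $\tau<0$ and $\tau=0$ both follow from
the single estimate (\ref{fin}). Within the admissible range of the parameters,
the resulting exponent depends neither on the rank nor on the dimension, and no
regularity of the boundary of $\Delta$ is required. We do not claim that this
exponent is optimal.

\begin{thebibliography}{99}

\bibitem{ALO} V. Anh, N. Leonenko and A. Olenko, On the rate of convergence to
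Rosenblatt-type distribution, \emph{J. Math. Anal. Appl.} 425 (2015), 111--132.

\bibitem{ALOV} V. Anh, N. Leonenko, A. Olenko and V. Vaskovych, On rate of
convergence in non-central limit theorems, \emph{Bernoulli} 25 (2019),
2920--2948. All references here are to the version arXiv:1703.05900 of March 2017.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
Variation}, Cambridge University Press, 1987.

\bibitem{Bog} V. I. Bogachev, Functionals of random processes and
infinite-dimensional oscillatory integrals connected with them, \emph{Izv. Ross.
Akad. Nauk Ser. Mat.} 56 (1992), 243--278.

\bibitem{BN} J.-C. Breton and I. Nourdin, Error bounds on the non-normal
approximation of Hermite power variations of fractional Brownian motion,
\emph{Electron. Commun. Probab.} 13 (2008), 482--493.

\bibitem{DLS} Yu. A. Davydov, M. A. Lifshits and N. V. Smorodina, \emph{Local
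Properties of Distributions of Stochastic Functionals}, American Mathematical
Society, 1998.

\bibitem{DM} R. L. Dobrushin and P. Major, Non-central limit theorems for
non-linear functionals of Gaussian fields, \emph{Z. Wahrsch. Verw. Gebiete} 50
(1979), 27--52.

\bibitem{LA} N. N. Leonenko and V. V. Anh, Rate of convergence to the Rosenblatt
distribution for additive functionals of stochastic processes with long-range
dependence, \emph{J. Appl. Math. Stochastic Anal.} 14 (2001), 27--46.

\bibitem{LO} N. Leonenko and A. Olenko, Sojourn measures of Student and
Fisher--Snedecor random fields, \emph{Bernoulli} 20 (2014), 1454--1483.

\bibitem{LNNT} L. Loosveldt, Y. Nachit, I. Nourdin and C. Tudor, Malliavin
smoothness of the Rosenblatt process, arXiv:2511.10299 (2025).

\bibitem{Maj} P. Major, \emph{Multiple Wiener--It\^o Integrals}, Lecture Notes in
Mathematics 849, Springer, 1981.

\bibitem{Mol3} E. Moldavskaya, Malliavin smoothness and density estimates for the
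third-order Hermite process, arXiv:2609.07957 (2026).

\bibitem{Mol} E. Moldavskaya, Malliavin smoothness of Hermite processes of
arbitrary order and their Wiener integrals, arXiv:2609.13320 (2026).

\bibitem{OV} A. Olenko and V. Vaskovych, Non-central limit theorems for
functionals of random fields on hypersurfaces, arXiv:1810.09285 (2018).

\bibitem{PT} G. Peccati and M. S. Taqqu, \emph{Wiener Chaos: Moments, Cumulants
and Diagrams}, Springer, 2011.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Taq} M. S. Taqqu, Convergence of integrated processes of arbitrary
Hermite rank, \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.

\end{thebibliography}

\end{document}
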